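\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\K}{\underline{\mathrm K}}
\newcommand{\Ks}{\K_{[1,2]}^{\mathrm{super}}}
\newcommand{\Pic}{\mathsf{Pic}}
\newcommand{\sPic}{\Pic^{\mathrm{super}}}
\newcommand{\Lev}{\mathsf{Lev}}
\newcommand{\CE}{\mathsf E}
\newcommand{\LB}{\mathsf P}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Grr}{\Gr^{\mathrm{rat}}}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\m}{\mathfrak m}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Tate}{\mathrm{Tate}}
\newcommand{\sco}{\mathrm{sc}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
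\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{void}[subsubsection]{}
\numberwithin{equation}{section}

\title{Half-integral levels by transgression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zhao's theorem that four descriptions of the half-integral levels of a reductive group scheme agree. It rests on a residue map for truncated K-theory along a relative curve over an arbitrary base. We also show that the tameness condition on commutators in that theorem is automatic in every characteristic.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

A central extension of a reductive group $G$ by the sheaf $\K_2$ gives, through the tame symbol, a central extension of $G(k(\!(t)\!))$ by $k^\times$. Brylinski and Deligne classified the extensions by $\K_2$. They noted that Tate's determinant extension of $k(\!(t)\!)^\times$ does not arise in this way, and proposed combinatorial data that would include it \cite[12.13(iii)]{BD01}. Zhao \cite{Zhao} introduced a sheaf of spectra $\Ks$ and proved the following two theorems.

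\begin{thmx}[Theorem \ref{thm-A}]\label{thmx-A}
Let $G$ be a reductive group scheme with a maximal torus, over a regular scheme of finite type over a field. Rigidified sections of $\Ks$ over the Zariski classifying stack $BG$ are classified by the triples proposed by Brylinski and Deligne.
\end{thmx}

\begin{thmx}[Theorem \ref{thm-B}]\label{thmx-B}
Let $G$ be a reductive group scheme over a smooth curve $X$ over any field. There are canonical equivalences between the Picard groupoids of:
\begin{enumerate}
\item factorization super central extensions of $\cL G$ by $\Gm$ with tame commutator;
\item factorization super line bundles on $\Gr_G$;
\item the triples twisted by $\omega_X$, when a maximal torus is given;
\item rigidified sections of $\Ks$ over $BG$, when a square root of $\omega_X$ is given.
\end{enumerate}
\end{thmx}

The proof in \cite{Zhao} builds on Tao--Zhao \cite{TZ}. It treats tori and simply connected groups separately and then glues. Its inputs include the triviality of line bundles on the Ran space \cite{Tao19}, the self-duality of $\cL\Gm$, Faltings's theorems on Schubert varieties and Picard groups, flatness of global Schubert varieties, derived proper descent, and flasque resolutions.

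We use none of these. Our one deep input is the theorem of Brylinski and Deligne, which already enters the definition of the triples. The rest is standard: localization in K-theory, Grothendieck duality, the structure of reductive groups, and the basic properties of $\Gr_G$ in \cite{Zhu}.

We construct a functor $(4)\to(1)$ directly and show that $(1)\to(2)$ and $(2)\to(3)$ are fully faithful. The composite of the three is an equivalence by Theorem \ref{thmx-A}, so each of them is one.

A direct transgression $(4)\to(1)$ is asked for in the introduction of \cite{Zhao}. For $\K_2$, it was attempted by Kapranov--Vasserot \cite{KV}. Gaitsgory \cite{Ga} constructed a functor to (2) under a restriction on the characteristic. Following a suggestion of Beilinson, he used the residue on the whole K-theory spectrum, but could not show that it kills $\K_{\ge3}$ over a singular base. We observe that it does, for a simple reason. Over a strictly henselian base, removing \emph{all} finite divisors from the germ of a curve leaves a \emph{local} scheme, and on local schemes sheafification changes nothing.

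The proof also shows that every factorization super central extension has tame commutator. This contradicts \cite[Example 3.3.6]{Zhao}; see Remark \ref{rem-example}.

\subsection*{Structure of the article}

In \S\ref{sec-K} we construct the residue. Obtaining determinant extensions from K-theory with supports is a known device \cite{BS,BGW}, and the use of duality on a spin curve comes from \cite[\S1.4]{Zhao}. In \S\ref{sec-BD} we prove Theorem \ref{thmx-A}. As in \cite[\S2.4]{Zhao} we descend from a central extension of $G$, but a canonical extension by $\Gm$ suffices.

In \S\ref{sec-statements} we state Theorem \ref{thmx-B} precisely, and in \S\ref{sec-proofs} we prove it. Lemma \ref{lem-arc} adapts \cite[Proposition 4.1.2]{Zhao}. The passage to the rational Grassmannian, which we prove directly, appears in \cite[\S1]{TZ}. Proposition \ref{prop-smooth} is modelled on Mathew's criterion for Kan extension from smooth algebras \cite[Appendix A]{EHKSY}. Testing on reduced schemes was proposed by Tao \cite{Tao20} in characteristic zero. The use of colored divisors is due to Beilinson--Drinfeld \cite[3.10.7]{BD04}.

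\part{K-theory}

\section{The residue}\label{sec-K}

This section recalls the sheaf $\Ks$ and constructs its residue along a relative spin curve. The base is arbitrary.

\subsection{The sheaf $\Ks$}

\begin{void}
Let $\K$ be the Zariski sheafification of connective K-theory, as a sheaf of spectra. Subscripts denote its truncations and homotopy sheaves. There is a fiber sequence
\[
B^2\K_2\to\K_{[1,2]}\xrightarrow{\det}B\K_1=B\Gm .
\]
Duality of vector bundles gives a multiplicative involution $\psi$ of $\K$. It is the identity on $\K_2$, because $K_2$ of a local ring is generated by symbols \cite[III.5]{We} and $\{a^{-1},b^{-1}\}=\{a,b\}$. Maps $B^2\K_2\to\K_{[1,2]}$ form the discrete set $\mathrm{End}(\K_2)$. Hence there is a unique factorization
\[
1-\psi=\Sq\circ\det,\qquad \Sq:B\K_1\to\K_{[1,2]}.
\]
Evaluating on $[L]-[\cO]$ gives $\Sq(L)=[L]-[L^{-1}]$. This pointed map has at most one structure of a map of spectra, since after looping such a structure is a condition on a monoidal functor. So $\Sq$ is the map of \cite[\S1.3]{Zhao}. Its cofiber is $\Ks$, which fits in a fiber sequence
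\begin{equation}\label{eq-parity}
B^2\K_2\to\Ks\to B\K_1/2 .
\end{equation}
\end{void}

\begin{void}
A \emph{level} of a group scheme $G$ is a section of $\Ks$ over $BG$, rigidified at the base point. Equivalently, it is a monoidal map $G\to\Omega\Ks$. Levels form a Picard groupoid $\Lev(G)$. The formula $L\mapsto[L]-[\cO]$ defines a level $\Tate$ of $\Gm$.
\end{void}

\subsection{Construction}

\begin{void}\label{void-local}
Let $p:Y\to S$ be a smooth, separated, quasi-compact relative curve, with $S$ affine. By a \emph{divisor} we mean a closed subscheme of $Y$ that is finite locally free over $S$. It is a Cartier divisor.

Suppose $S=\Spec R$ with $(R,\m)$ strictly henselian, and let $x$ be a closed point of the special fiber. Write $O_x$ for its local ring and $O_x^h$ for the henselization. Write $F_x$ and $F^h_x$ for their localizations at the primes generated by $\m$. These are local rings.
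\end{void}

\begin{lem}\label{lem-local}
The divisors whose only closed point is $x$ are the schemes $\Spec O_x/f$, for non-units $f\notin\m O_x$. The same holds for $O^h_x$. Thus $F_x$ and $F_x^h$ are obtained by inverting the equations of all these divisors.
\end{lem}

\begin{proof}
Such an $f$ is a nonzerodivisor on the special fiber, so its zero locus is flat and quasi-finite over $R$ at $x$. As $R$ is henselian, the quotient by $f$ is finite over $R$. Its spectrum is then finite and unramified over $Y$, with a single closed point and trivial residue extension. So it is a closed subscheme of $Y$. The converse is clear.
\end{proof}

\begin{void}
A \emph{spin structure} on $Y$ is a line bundle $\vartheta$ with an isomorphism $\vartheta^{2}\cong\omega_{Y/S}$. Write $\Pic^{\Z}$ and $\sPic$ for the stacks of $\Z$-graded and $\Z/2$-graded line bundles. For a Zariski sheaf $\cF$, put $\Gamma_D(Y,\cF)=\fib(\cF(Y)\to\cF(Y\setminus D))$.
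\end{void}

\begin{prop}\label{prop-res}
Given $\vartheta$, there are maps of spectra $\tau_{\ge0}\Gamma_D(Y,\Ks)\to\sPic(S)$ that are compatible with base change and with enlarging the divisor $D$. On $\K_{\ge1}$ they are induced by $\mathcal E\mapsto\det Rp_*(\mathcal E\otimes\vartheta)$. Moreover:
\begin{enumerate}
\item they are compatible with replacing $Y$ by an \'etale neighborhood of $D$;
\item their restrictions to $B^2\K_2$ do not depend on $\vartheta$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cF_c$ be the \'etale sheafification of the presheaf $S'\mapsto\colim_D\Gamma_D(Y_{S'},\cF)$ on affine $S$-schemes. The functor $\cF\mapsto\cF_c$ is exact. All our sheaves $\cF$ commute with filtered colimits of rings. So by Zariski excision and Lemma \ref{lem-local}, the stalk of $\cF_c$ at a strictly henselian ring is
\begin{equation}\label{eq-stalk}
\bigoplus_x\fib\bigl(\cF(O_x)\to\cF(F_x)\bigr).
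\end{equation}
Both rings are local, so \emph{if $\cF$ is $n$-connective, then $\cF_c$ is $(n-1)$-connective}.

Non-connective K-theory is a Zariski sheaf, and its sections with support in $D$ are the K-theory of perfect complexes supported on $D$ \cite[7.4, 8.1]{TT}. Since $\K_{\ge1}$ maps to it, $\det Rp_*(-\otimes\vartheta)$ defines a map of connective sheaves
\[
\textstyle\int:(\K_{\ge1})_c\to\Pic^{\Z}.
\]
The target is $1$-truncated and $(\K_{\ge3})_c$ is $2$-connective. Hence $\int$ factors uniquely through $(\K_{[1,2]})_c$, and so do homotopies between such maps.

Grothendieck duality gives $Rp_*(\mathcal E\otimes\vartheta)^\vee\cong Rp_*(\mathcal E^\vee\otimes\vartheta)[1]$. Therefore $\int\circ(1-\psi)\cong(1+\psi)\circ\int$. On $\Pic^{\Z}$ the map $1+\psi$ is $(L,n)\mapsto(\cO,2n)$, which is canonically null in $\sPic$. We obtain a null-homotopy of $\int\circ\,\Sq\circ\det$ with values in $\sPic$.

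As $(B^2\K_2)_c$ is $1$-connective, maps from it to $\sPic$ form a discrete set. So precomposition with $\det$ is fully faithful on maps $(B\K_1)_c\to\sPic$. The null-homotopy thus descends uniquely to $\int\circ\,\Sq$, and $\int$ extends to $(\Ks)_c$.

For (2), a map out of $(B^2\K_2)_c$ is determined by its effect on the stalks of $\pi_1$, and $\vartheta$ is trivial over each $O_x$.

For (1), keep only the summands of \eqref{eq-stalk} indexed by the closed points of $D$. By Lemma \ref{lem-local}, the divisors with these closed points are the same on $Y$ and on its \'etale neighborhood. So are the perfect complexes supported on them \cite[2.6.3]{TT}, compatibly with $Rp_*$ and duality. Each later step was a unique factorization. Hence the two images of a class $\xi$ are canonically identified at every stalk.

This identification extends to a neighborhood of the stalk. Indeed, $\K_{\ge1}\to\Ks$ has $1$-connective fiber, so $\xi$ lifts on a neighborhood to $\K_{\ge1}$ with support in one of these divisors. There the identification is the excision isomorphism for the lift.
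\end{proof}

\begin{void}\label{void-tate}
Composing with the boundary map gives a symmetric monoidal functor
\[
\Res:\Omega\Ks(Y\setminus D)\to\sPic(S),
\]
trivialized on $\Omega\Ks(Y)$. On automorphisms coming from $\K_2$, over a field, it is the boundary map of K-theory, that is, the tame symbol up to a universal sign.

A level $\kappa$ of $G$ therefore gives a super central extension $g\mapsto\Res\kappa(g)$ of $G(Y\setminus D)$, split over $G(Y)$.

The level $\Tate$ lifts to $\K_{\ge1}$, so it gives the relative determinant. We fix the sign of the boundary map so that, for $g$ regular on $Y$, we have $\Res\Tate(g)=\det(\vartheta/g\vartheta)$ with product $(v,v')\mapsto v\wedge gv'$. Suppose $z$ is an equation of a section $x$ and $u$ is a unit on $Y$. Then $\Res\Tate(z)$ is $x^*\vartheta$ in odd degree, and the commutator of $u$ and $z$ is $u(x)$.
\end{void}

\section{The classification of levels}\label{sec-BD}

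In this section $S$ is regular of finite type over a field, and $G$ is a reductive $S$-group with a maximal torus $T$. We write $\Lambda$ for the sheaf of cocharacters of $T$, and $G_{\sco}$, $\Lambda_{\sco}$ for the simply connected form and its cocharacters. Thus $\pi_1G=\Lambda/\Lambda_{\sco}$.

\subsection{Statement}

\begin{void}\label{void-BD}
Let $\Theta(G)$ be the Picard groupoid of triples $(b,\nu,\varphi)$, where:
\begin{enumerate}
\item $b$ is a Weyl-invariant symmetric bilinear form $\Lambda\otimes\Lambda\to\Z$, such that $Q(\lambda)=b(\lambda,\lambda)/2$ is integral on $\Lambda_{\sco}$;
\item $\nu:\Lambda\to\sPic$ is a monoidal functor that preserves the commutativity constraint up to $(-1)^b$;
\item $\varphi$ is a monoidal isomorphism $\nu|_{\Lambda_{\sco}}\cong\nu_Q$, with $\nu_Q$ as below.
\end{enumerate}
Condition (2) forces $\nu(\lambda)$ to have degree $b(\lambda,\lambda)$ modulo $2$. We call this element of $\Hom(\pi_1G,\Z/2)$ the \emph{parity} of the triple.

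The theorem of Brylinski and Deligne \cite[Theorem 7.2, with \S\S3--4]{BD01} says the following.
\begin{itemize}
\item A central extension of $T$ by $\K_2$ has two invariants. The form $b$ is defined by the commutators $[\lambda(u),\mu(v)]=\{u,v\}^{b(\lambda,\mu)}$. The line $\nu(\lambda)$ is obtained by pulling back the $\K_2$-torsor along $\lambda$ and applying the tame symbol at $0$.
\item Central extensions of $G_{\sco}$ by $\K_2$ form a discrete groupoid, with one object $\kappa_Q$ for each Weyl-invariant quadratic form $Q$. Its second invariant is $\nu_Q$.
\item Restriction to $T$ and $G_{\sco}$ is an equivalence from central extensions of $G$ by $\K_2$ to triples of parity zero.
\end{itemize}
We normalize the signs of the two invariants to agree with \S\ref{void-tate}. Other conventions replace $b$ by $-b$, or $\nu$ by $\nu^{-1}$, throughout, and give canonically isomorphic groupoids.
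\end{void}

\begin{thm}\label{thm-A}
The equivalence of Brylinski and Deligne extends to a canonical equivalence of Picard groupoids $\Phi:\Lev(G)\to\Theta(G)$, compatible with base change.
\end{thm}

\subsection{Proof}

\begin{void}\label{void-spinc}
The loop space of $B\K_1/2$ is the stack of line bundles with trivialized square. So a rigidified section of $B\K_1/2$ over $BG$ is a central extension
\[
1\to\Gm\to G'\to G\to1
\]
together with a character $\chi$ of $G'$ that restricts to squaring on $\Gm$. Then $G'$ is reductive and $G'\to G\times\Gm$ is a central isogeny of degree $2$.

Central isogenies onto a reductive group scheme have no automorphisms, and correspond to the finite-index subsheaves of its $\pi_1$ \cite[\S6.1]{Con}. Hence the pairs $(G',\chi)$ form the \emph{set} $\Hom(\pi_1G,\Z/2)$. The element $\epsilon$ corresponds to the cocharacter sheaf
\[
\Lambda'=\{(\lambda,n): n\equiv\epsilon(\lambda)\bmod 2\}.
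\]

By \eqref{eq-parity}, each level thus has a \emph{parity} $\epsilon$. The levels of parity zero, which we call \emph{even}, are the central extensions by $\K_2$. The pullback of $\Tate$ along a character has that character modulo $2$ as its parity. In particular, \emph{a level of parity $\epsilon$ becomes, on $G'$, the sum of $\chi^*\Tate$ and an even level}.
\end{void}

\begin{proof}[Proof of Theorem \ref{thm-A}]
Take $Y=\A^1$ with coordinate $w$ and $D=\{w=0\}$. Let $\vartheta$ be generated by a square root of $dw$. For a level $\kappa$, put
\[
\nu(\lambda)=\Res\kappa(\lambda(w)).
\]
For a point $u$ of $\Gm$, the commutator of $\lambda(u)$ and $\mu(w)$ is a character in $u$. Write it as $u^{b(\lambda,\mu)}$.

For even levels these are the invariants of \S\ref{void-BD}. For $\Tate$ we have $b(m,n)=mn$, and $\nu(1)$ is odd. Since a central extension of $\Z$ is commutative, this $\nu$ satisfies condition (2). By \S\ref{void-spinc} and the surjectivity of $\Lambda'\to\Lambda$, conditions (1) and (2) hold for every $\kappa$, and $(b,\nu)$ has the same parity as $\kappa$. The restriction of $\kappa$ to $G_{\sco}$ is even, so it is uniquely isomorphic to $\kappa_Q$. This gives $\varphi$, and defines $\Phi$.

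The functor $\Phi$ preserves parity and is an equivalence on even objects. So its fiber is trivial, that is, $\Phi$ is fully faithful. For essential surjectivity it suffices to realize each parity that occurs in $\Theta(G)$.

Let $\theta$ be a triple of parity $\epsilon$, and let $G'$ be the associated extension. The pullback of $\theta$ to $G'$ differs from $\Phi(\chi^*\Tate)$ by an even triple, so it has the form $\Phi(\kappa')$. It carries a descent datum on the simplicial group $G'\times\Gm^{\bullet}$. By full faithfulness, so does $\kappa'$. Now $G=G'/\Gm$ as a Zariski sheaf, so $BG$ is the colimit of $B(G'\times\Gm^\bullet)$. Hence $\kappa'$ descends to a level of $G$, whose parity is $\epsilon$.
\end{proof}

\begin{cor}\label{cor-generate}
Levels of any reductive $S$-group satisfy \'etale descent on $S$. Each level of a split torus is, locally on $S$, an integral combination of levels $\chi^*\Tate$.
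\end{cor}

\begin{proof}
Maximal tori exist Zariski locally \cite[XIV, 3.20]{SGA3}, and $\Theta(G)$ is an \'etale stack. For a split torus, the forms $\chi\otimes\chi$ span all symmetric forms, and a triple with $b=0$ is locally trivial.
\end{proof}

\part{Loop groups}

\section{Statements}\label{sec-statements}

We now fix a field $k$, a smooth curve $X$ over $k$, and a reductive $X$-group $G$. This section recalls the definitions and states the classification.

\subsection{Factorization}

\begin{void}
For a divisor $D\subset X_S$, let $\cL_D^+G$ and $\cL_DG$ be the groups of $G$-valued points of the formal neighborhood of $D$ and of its puncture. Let $\Gr_D$ be their \'etale quotient. It classifies $G$-torsors on $X_S$ trivialized off $D$. All three depend only on the support of $D$. We write $[g]$ for the image of a loop $g$ in $\Gr_D$.

An $S$-point of the Ran space is a nonempty finite subset $x^I$ of $X(S)$. Taking for $D$ the sum of the graphs defines $\cL^+G$, $\cL G$ and $\Gr_G$ over the Ran space. They turn disjoint unions into products.

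A \emph{factorization super line bundle} on one of them is a super line bundle with isomorphisms $L_{x^I\sqcup x^J}\cong L_{x^I}\boxtimes L_{x^J}$ for disjoint $x^I,x^J$. These must be associative, and commutative with the Koszul sign. A \emph{factorization unit} is an automorphism of the trivial one.

Let $\LB(G)$ be the Picard groupoid of factorization super line bundles on $\Gr_G$. Let $\CE(G)$ be that of multiplicative ones on $\cL G$, that is, of factorization super central extensions.

The relative determinant defines Tate's object of $\CE(\Gm)$. Its commutator, taken with the Koszul sign, is the Contou-Carr\`ere symbol. An object of $\CE(G)$ has \emph{tame commutator} if its commutator on loops in the radical of $G$ is induced from this symbol by an integral bilinear form on cocharacters.
\end{void}

\begin{void}\label{void-etale}
Both $\CE(G)$ and $\LB(G)$ are stacks on the small \'etale site of $X$. Indeed, near a point of $S$, each $x^I$ is a disjoint union of clusters whose members agree at that point. An \'etale map of curves identifies the formal neighborhoods of a cluster and of its image. Every cluster lifts along an \'etale cover of $X$, \'etale locally on $S$. Factorization reduces pullback and descent to clusters.
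\end{void}

\subsection{Classification}

\begin{void}
Given a maximal torus, define $\Theta_+(G)$ like $\Theta(G)$, with two changes. The functor $\nu$ is replaced by a map $\nu_+:\Lambda\to\sPic$ with unital, associative isomorphisms
\[
\nu_+(\lambda)\otimes\nu_+(\mu)\otimes\omega_X^{b(\lambda,\mu)}\cong\nu_+(\lambda+\mu),
\]
commutative up to $(-1)^b$. The functor $\nu_Q$ is replaced by $\nu_Q\otimes\omega_X^{Q}$. A spin structure $\vartheta$ on $X$ gives an equivalence $\Theta(G)\cong\Theta_+(G)$, the \emph{shift}, by $\nu_+(\lambda)=\nu(\lambda)\otimes\vartheta^{b(\lambda,\lambda)}$.
\end{void}

\begin{thm}\label{thm-B}
Every object of $\CE(G)$ has tame commutator. There are canonical equivalences of Picard groupoids
\[
\Lev(G)\xrightarrow{\ \mathrm{tr}\ }\CE(G)\longrightarrow\LB(G)\xrightarrow{\ \Psi\ }\Theta_+(G).
\]
The first requires only a spin structure, the second no choice, and the third only a maximal torus. Their composite is $\Phi$ followed by the shift.
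\end{thm}

\begin{cor}
Without a spin structure, central extensions of $G$ by $\K_2$ are equivalent to factorization central extensions of $\cL G$, and to factorization line bundles on $\Gr_G$.
\end{cor}

\begin{proof}
Spin structures exist locally, and $\mathrm{tr}$ does not depend on them on even levels, by Proposition \ref{prop-res}(2). Restrict Theorem \ref{thm-B} to even objects.
\end{proof}

\section{Proofs}\label{sec-proofs}

The constructions below commute with \'etale localization on $X$. By \S\ref{void-etale} and Corollary \ref{cor-generate}, we may therefore assume that $X$ is affine and connected, with an \'etale coordinate $t$, and that $(G,T)$ is split. For a point $x$ of $X$, the function $z_x=t-t(x)$ is a local equation of its graph. We abbreviate $z_{x_i}$ to $z_i$, and write $\lambda x=[\lambda(z_x)]$.

\subsection{Adding points}

\begin{lem}\label{lem-arc}
A factorization super line bundle $M$ on $\cL^+G$ has a unique factorization trivialization.
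\end{lem}

\begin{proof}
Let $M_n$ be its pullback to $\cL^+_{X^n}G$. This scheme is a limit of smooth $X^n$-schemes with geometrically connected fibers, and it maps to $(\cL_X^+G)^n$ by restriction. So factorization identifies $M_n$ with $M_1^{\boxtimes n}(a\sum_{i<j}\Delta_{ij})$, for an integer $a$ independent of $n$.

The factorization isomorphism for $\{x_1\}\sqcup\{x_2,x_3\}$ has divisor $a(\Delta_{12}+\Delta_{13})$. On $x_2=x_3$ it restricts to the one for two points. Thus $2a=a$, and $a=0$.

Restricting $M_2$ to the diagonal now gives $M_1\cong M_1^{2}$. Hence $M_1$ has exactly one trivialization $\sigma$ such that $\sigma\boxtimes\sigma$ restricts to $\sigma$. The trivializations $\sigma^{\boxtimes n}$ are compatible with each diagonal $\Delta_{ij}$, as factorization shows at its generic points.
\end{proof}

\begin{void}
If $M$ is multiplicative, uniqueness for $G\times G$ shows that this trivialization is multiplicative. So each object of $\CE(G)$ splits canonically over $\cL^+G$, and descends to $\Gr_G$. This defines $\CE(G)\to\LB(G)$. The case $G=1$ of the lemma trivializes each $L\in\LB(G)$ along the unit section.

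Put $\Grr(S)=\bigcup_D\Gr_D(S)$, the union over all divisors. This functor commutes with filtered colimits of rings.
\end{void}

\begin{lem}\label{lem-unital}
Each $L\in\LB(G)$ descends canonically to $\Grr$, with its factorization structure.
\end{lem}

\begin{proof}
Let $y\in\Gr_D(S)$ lie over $x^I$. On $S\times X^J$, factorization and the trivialization along the unit section give an isomorphism
\[
\tau_J:L(x^I,y)\to L(x^I\cup x^J,y)
\]
over the open set where $x^J$ avoids $D$. Let $E_J$ be its Cartier divisor, and let $E$ be this divisor for $|J|=1$.

By factorization, points of $x^J$ that lie off $D$ do not contribute to $E_J$. By induction on $|J|$, we get $E_J=\sum_j\mathrm{pr}_j^*E$ outside the fiber power $D^J$. For $|J|\ge2$, this locus is locally cut out by a regular sequence of length at least two, so the equality holds everywhere. Restricting from $S\times X^2$ to the diagonal gives $2E=E$. Thus $E=0$, and each $\tau_J$ extends to an isomorphism.

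The $\tau_J$ are transitive and compatible with diagonals and factorization, since they are so on schematically dense open sets. If $x^J\subset x^I$, then $\tau_J$ is idempotent, hence the identity. So $L(x^I,y)$ is canonically independent of $x^I$. Every divisor is fppf locally a sum of graphs, and we conclude by descent.
\end{proof}

\subsection{Smooth test schemes}

\begin{void}\label{void-generation}
Let $A$ be a local ring. The Weyl translates of the big cell cover $G$, so every element of $G(A)$ is a product
\begin{equation}\label{eq-word}
u_1(h_1)\cdots u_r(h_r)\,\tau,\qquad h_j\in A,\quad \tau\in T(A).
\end{equation}
Here the $u_j$ are root subgroups, which may be taken to belong to simple roots and their negatives. In particular $G(A)\to G(A')$ is surjective for every surjection of local rings.

For strictly henselian $R$, the set $\Grr(R)$ is the restricted product of the sets $G(F_x^h)/G(O_x^h)$. This follows from Lemma \ref{lem-local} and patching, since $G$-torsors on $O^h_x$ are trivial.
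\end{void}

\begin{lem}\label{lem-lift}
Let $R'$ be strictly henselian. Each $y\in\Gr_D(R')$ is pulled back from some $\tilde y\in\Gr_{\tilde D}(Z)$, where $Z$ is smooth over $k$ and $\tilde D_{R'}$ has the same closed points as $D$.
\end{lem}

\begin{proof}
Write $R'$ as a quotient of a strict henselization $R$ of a polynomial $k$-algebra. The local rings $F_x^h$ for $R$ surject onto those for $R'$. So $y$ lifts to $R$ by \S\ref{void-generation}, and $R$ is a filtered colimit of smooth algebras.
\end{proof}

\begin{prop}\label{prop-smooth}
\leavevmode
\begin{enumerate}
\item Let $L$ be a line bundle on $\Grr$, and choose a nonzero $\sigma(y)\in L(y)$ for each $y\in\Grr(\bar k)$. If $\sigma$ is regular along every map from a smooth $k$-scheme, then it comes from a unique trivialization of $L$.
\item A factorization unit $c$ on $\cL G$ that equals $1$ on all $\bar k$-points equals $1$.
\end{enumerate}
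\end{prop}

\begin{proof}
(1) It suffices to treat $y\in\Grr(S)$ with $S\subset\A^n$ closed. By Lemma \ref{lem-lift}, $y$ is \'etale locally pulled back from a smooth scheme, and we pull back $\sigma$. We must show that two such schemes $Z_1,Z_2$ give the same result over a strict henselization $R'$ of $S$.

Let $R$ be the corresponding strict henselization of $Z_1\times Z_2\times\A^n$, so that $R'=R/I$. We have $y_1,y_2\in\Grr(R)$ that agree modulo $I$. At each closed point $x$ of their supports, represent them by $g_1,g_2\in G(F^h_x)$. Since $G(O_x^h)$ surjects onto its reduction, we may assume $g_1\equiv g_2$ modulo $I$.

View the big cell as an open subset of an affine space with origin $1$. Then $g_1^{-1}g_2$ lies in it, with coordinate vector $\sum_jr_jh_j$, where $r_j\in I$ and the $h_j$ have entries in $F_x^h$. Let $R_3$ be the henselization of $R[s_1,s_2,\dots]$ at $(\m,s)$, with one variable for each $r_j$. The vector $\sum_js_jh_j$ defines a point $g_3$ of the big cell over the ring $F^h_x$ of $R_3$.

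The classes $[g_1g_3]$ define $y_3\in\Grr(R_3)$, and $\sigma(y_3)$ is defined because $R_3$ is ind-smooth. The two maps $R_3\to R$ given by $s=0$ and $s=r$ send $y_3$ to $y_1$ and $y_2$. They agree modulo $I$, so $\sigma(y_1)\equiv\sigma(y_2)$.

(2) By Lemma \ref{lem-arc}, $c=1$ on $\cL^+G$. Given $y$ over $x^I$, the loops over $x^I\cup x^J$ that represent $y$ form a flat scheme over $S\times X^J$. On it, $c$ agrees with its pullback from $\cL_{x^I}G$ wherever $x^J$ avoids $x^I$, and hence everywhere. So $c$ is unchanged when points are added without changing the support. By descent it is defined on $\cL_DG$ for every $D$.

Over each finite type part of $\Gr_{X^I}$, the function $c$ factors through a finite type quotient of the $\cL^+G$-torsor $\cL G$. It is therefore enough to test it on Artinian local rings with residue field $\bar k$. By Lemma \ref{lem-lift}, a loop over such a ring is a point of the $\cL^+_{\tilde D}G$-torsor over a smooth $Z$. That torsor is a limit of smooth schemes with surjective transition maps, so $c=1$ on it.
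\end{proof}

\subsection{Transgression}

\begin{void}
Fix a spin structure on $X$ and a level $\kappa$. For a divisor $D$, let $H_D$ and $H_D^+$ be the \'etale sheaves on $S$ given by $\colim G(Y\setminus D)$ and $\colim G(Y)$, where $Y$ runs over the affine \'etale neighborhoods of $D$. Let $H_D^{(n)}\subset H_D^+$ be the kernel of restriction to $nD$.

We have $\Gr_D=H_D/H_D^+$, and $H_D^+$ surjects onto $G(nD)$. So every formal loop is locally approximated to any order by sections of $H_D$.

By \S\ref{void-tate} and Proposition \ref{prop-res}(1), $\kappa$ gives a super central extension of $H_D$, split over $H_D^+$. Its quotient is a super line bundle $L_\kappa$ on $\Gr_D$, with associative isomorphisms
\[
m_h:L_\kappa([h])\otimes L_\kappa(y)\to L_\kappa(hy),\qquad h\in H_D,\ y\in\Gr_D .
\]
These data depend only on the support of $D$. They factorize because the residue is a map of spectra.
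\end{void}

\begin{lem}\label{lem-cont}
For each $y\in\Gr_D(S)$, some $H_D^{(N)}$ acts trivially on $y$ and on $L_\kappa(y)$.
\end{lem}

\begin{proof}
We may take $S$ of finite type. Some $H_D^{(n)}$ with $n\ge1$ fixes $y$, and it acts on $L_\kappa(y)$ by a character $\chi$. Coordinates on the big cell identify $H_D^{(n)}$ with a sum of copies of the ideal of $nD$ in the henselization along $D$. This has two consequences. As in Lemma \ref{lem-lift}, each germ of $H_D^{(n)}$ is pulled back from a smooth $S$-scheme. Also, scaling the coordinates joins each section to $1$ by an $\A^1$-family.

If $S$ is reduced, so are the smooth $S$-schemes, and a unit on the affine line over them is constant. Thus $\chi=1$.

In general, $\cO_S$ embeds in a finite product of strictly henselian Artinian rings $R_i$. Over $R_i$, Lemma \ref{lem-lift} shows that $y$ is pulled back from a reduced base, with a divisor having the same support as $D$. So there is an $N$ such that $\chi$ kills $H_D^{(N)}$ after base change to each $R_i$. The embedding remains injective after tensoring with a smooth $\cO_S$-algebra. Hence $\chi$ kills $H_D^{(N)}$.
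\end{proof}

\begin{void}
For a formal loop $g$ and a point $y$, put $m_g=m_h$, where $h\in H_D$ is sufficiently close to $g$. By Lemma \ref{lem-cont}, this does not depend on $h$. Multiplication of loops is continuous, so associativity and factorization persist. The maps $m_g$ therefore make the pullback of $L_\kappa$ to $\cL G$ an object $\mathrm{tr}(\kappa)$ of $\CE(G)$. Its image in $\LB(G)$ is $L_\kappa$. The construction is additive in $\kappa$ and functorial in $G$.
\end{void}

\subsection{Restriction to the torus}

\begin{void}\label{void-datum}
Following \cite[3.10.7]{BD04}, we attach to $L\in\LB(G)$ its \emph{torus datum} $(b,\nu_+)$. Let $\nu_+(\lambda)$ be the pullback of $L$ along $x\mapsto\lambda x$. On $X^2$, factorization gives
\[
L(\lambda x_1+\mu x_2)\cong\bigl(\nu_+(\lambda)\boxtimes\nu_+(\mu)\bigr)(-b(\lambda,\mu)\Delta)
\]
for a unique integer $b(\lambda,\mu)$. Restrict this to $\Delta$, identifying $\cO(-\Delta)|_\Delta$ with $\omega_X$ by $z_1(x_2)\mapsto dt$. Associativity and commutativity of factorization show that $b$ is bilinear and symmetric, and that $(b,\nu_+)\in\Theta_+(T)$. The sign $(-1)^b$ appears because exchanging $x_1$ and $x_2$ negates $z_1(x_2)$.
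\end{void}

\begin{lem}\label{lem-compare}
Let $\kappa$ be a level of $T$. The torus datum of $L_\kappa$ is canonically the shift of $\Phi(\kappa)=(b,\nu)$. For even $\kappa$, this identification does not depend on $\vartheta$.
\end{lem}

\begin{proof}
Let $x:S\to X$ be an open subscheme or a geometric point, and work locally on $S$. Choose a generator $e$ of $x^*\vartheta$. Choose an equation $z$ of the graph, \'etale on a neighborhood $Y$, with $dz=e^2$ along the graph. For a unit $u$ on $Y$, the commutator in $\Res\kappa$ is
\begin{equation}\label{eq-comm}
[\lambda(u),\mu(z)]=u(x)^{b(\lambda,\mu)}.
\end{equation}
Indeed, by Corollary \ref{cor-generate} it suffices to check this for $\Tate$, where it is \S\ref{void-tate}.

Consider the deformation to the normal cone $\{z=sw\}\subset Y\times\A^1_s\times\A^1_w$, a smooth curve over $S\times\A^1_s$. Pull back $\kappa$ and $\vartheta$ to it, identifying $dz$ with $dw$. At $s=1$ we recover $Y$. At $s=0$ we get the affine line used to define $\Phi$. Since $S$ is regular, $\sPic(S\times\A^1)=\sPic(S)$. The loops $\lambda(w)$ therefore give a monoidal isomorphism
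\[
\iota:\nu(\lambda)\to\Res\kappa(\lambda(z))=L_\kappa(\lambda x).
\]
Define the required identification by $v\otimes e^{b(\lambda,\lambda)}\mapsto\iota(v)$.

Replacing $(e,z)$ by $(ce,uz)$, where $u(x)=c^2$, multiplies $\iota$ by a unit $\rho(\lambda)$. By \eqref{eq-comm}, $\rho(\lambda+\mu)=\rho(\lambda)\rho(\mu)c^{2b(\lambda,\mu)}$. So $\rho(\lambda)c^{-b(\lambda,\lambda)}$ is a character of $\Lambda$, additive in $\kappa$ and natural in $T$. It is trivial for $\Tate$, where $\iota$ sends the standard generator of $\nu(1)$ to $e$. Hence it is always trivial, and the identification is well defined.

Now let $z_1,z_2$ be the chosen equations at $x_1,x_2$. Near $\Delta$, the product of loops gives an isomorphism
\[
\Res\kappa(\lambda(z_1))\otimes\Res\kappa(\mu(z_2))\to L_\kappa(\lambda x_1+\mu x_2).
\]
Off $\Delta$, it differs from the factorization isomorphism by the commutator of $\lambda(z_1)$ and $\mu(z_2)$ at $x_2$. By \eqref{eq-comm} this is $z_1(x_2)^{b(\lambda,\mu)}$. Since $z_1(x_2)$ is an equation of $\Delta$ with image $e^2$ in $\omega_X$, the two forms agree, and so do the two multiplications.

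For even $\kappa$, the identification reads $v\otimes dz^{b(\lambda,\lambda)/2}\mapsto\iota(v)$, and $\iota$ depends only on $z$. At a geometric point, a given $z$ is admissible for every $\vartheta$, with a suitable $e$. This proves the last assertion.
\end{proof}

\subsection{Rigidity}

\begin{void}
Fix a Borel subgroup containing $T$. Let $\alpha$ be a simple coroot, $\check\alpha$ its root, and $u_\pm$ the corresponding root subgroups. If $f$ is an equation of a divisor $D$ and $s$ is invertible, a computation in $\mathrm{SL}_2$ gives
\[
[u_+(s/f)]=[u_-(f/s)\,\alpha(f)^{-1}].
\]
Hence $s\mapsto[u_+(s/f)]$ extends to a map $C_f:\mathbb P^1\to\Gr_D$, with ends $[1]$ and $[\alpha(f)^{-1}]$.

A line bundle of degree $d$ on $\mathbb P^1_S$ has an isomorphism between its fibers at $0$ and $\infty$, determined by the coordinate $s$. Rescaling $s$ by $v$ multiplies it by $v^{\pm d}$. So if $L\in\LB(G)$ has degree zero on $C_{z_x}$, we get a canonical isomorphism
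\[
\gamma_\alpha:\nu_+(0)\to\nu_+(-\alpha).
\]
It depends only on the restriction of $L$ to $G_{\sco}$.
\end{void}

\begin{prop}\label{prop-rigid}
Let $L\in\LB(G)$ have torus datum $(b,\nu_+)$.
\begin{enumerate}
\item The form $b$ is Weyl-invariant, and even on $\Lambda_{\sco}$. If $b=0$, then $L$ has degree zero on the curves $C_{z_x}$.
\item A trivialization $\sigma$ of $(b,\nu_+)$ extends to a trivialization of $L$ if and only if it is compatible with all $\gamma_\alpha$. The extension is then unique.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $d$ be the degree of $L$ on $C_{z_x}$. Near $\Delta\subset X^2$, the curve $\lambda(z_2)C_{z_1}$ identifies $L(\lambda x_2)$ with $L(-\alpha x_1+\lambda x_2)$. Off $\Delta$, this curve is the disjoint union of $\lambda x_2$ and $C_{z_1}$, with $s$ rescaled by $z_2(x_1)^{\langle\check\alpha,\lambda\rangle}$. Comparing with \S\ref{void-datum} gives
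\[
b(\alpha,\lambda)=\pm d\,\langle\check\alpha,\lambda\rangle,
\]
with a sign independent of $\lambda$. Thus $b(\alpha,\alpha)=\pm2d$, and $b$ is invariant under the reflection in $\alpha$.

(2) The condition is necessary, because a trivialization is constant along $\mathbb P^1$. Assume it holds.

Since $b=0$, $\sigma$ trivializes $L$ along each map $(x_i)\mapsto\sum\lambda_ix_i$ from $X^I$, compatibly with diagonals and permutations. These trivializations descend to products of symmetric powers of $X$. By Lemma \ref{lem-local}, each point of $\Grr$ coming from $T$ factors \'etale locally through such a product. So $\sigma$ is regular on smooth families of these points.

\emph{Step 1: extension to $\bar k$-points.} Fix $x\in X(\bar k)$, and put $z=z_x$ and $F=\bar k(\!(z)\!)$. Along any map from an affine space to $\Gr_x$, the bundle $L$ is trivial and all units are constant. So $L$ has a canonical parallel transport along such maps. By a \emph{path} we mean a family indexed by $\A^1$.

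Let $N$ be the unipotent radical of a Borel subgroup containing $T$. By the Iwasawa decomposition, each $y\in\Gr_x(\bar k)$ is $n\cdot\lambda x$, with $n\in N(F)$ and a unique $\lambda$. Define $\sigma_N(y)$ by transporting $\sigma(\lambda x)$ along a path in $N(F)$ from $1$ to $n$. In root coordinates, $N(F)$ is a vector space and the stabilizer of $\lambda x$ is a subspace. Linear interpolation therefore shows that $\sigma_N$ is well defined, and parallel along paths in $N(F)$.

\emph{Step 2: change of Borel subgroup.} Let $N$ belong to the fixed Borel subgroup, and let $N'$ be its reflection in a simple $\alpha$. We claim that $\sigma_N=\sigma_{N'}$.

Both are parallel along paths in $(N\cap N')(F)$. So it suffices to compare them at a point $y=\lambda(z)[u_+(1/f)]$, where $f=uz^m$, $m\ge1$, and $u$ is a unit, which we may take polynomial in $z$. This point lies on the curve $\lambda(z)C_f$. The part $s\ne\infty$ of this curve is a path under $N(F)$ starting at $\lambda x$. The part $s\neq0$ is a path under $N'(F)$ starting at $(\lambda-m\alpha)x$. Thus we need $L$ to have degree zero on the curve, and the values of $\sigma$ at its two ends to match.

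Deform the curve to $\lambda(z_0)C_{uz_1\cdots z_m}$, with $x_0,\dots,x_m$ moving near $x$. When these points are distinct, it is the disjoint union of $\lambda x_0$ and rescaled curves $C_{z_i}$. There both assertions hold, by (1) and the hypothesis on $\gamma_\alpha$. By continuity they hold at $x$.

Write $\sigma$ for $\sigma_N$. By the claim, it is parallel along the root subgroups of all simple roots and their negatives. Extend it to $\Grr(\bar k)$ by factorization.

\emph{Step 3: regularity.} Let $y\in\Grr(Z)$ with $Z$ smooth. \'Etale locally on $Z$, it is a disjoint union of classes of words \eqref{eq-word}. Replacing each $h_j$ by $s_jh_j$ gives a family over $Z\times\A^r$ that joins $y$ to a point coming from $T$. The bundle $L$ is constant along $\A^r$, so we can transport the regular section $\sigma$ from that point to $y$. Moving $s_r,\dots,s_1$ in turn and using Step 2, we see that the result has the value $\sigma$ at every $\bar k$-point.

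Proposition \ref{prop-smooth}(1) now gives a trivialization of $L$. By Lemma \ref{lem-lift}, its compatibility with factorization can be checked on smooth schemes, hence on $\bar k$-points, where it holds by construction. Any other extension is parallel along paths, so it has the same values on $\bar k$-points and coincides with this one.
\end{proof}

\begin{prop}\label{prop-ff}
The functor $\CE(G)\to\LB(G)$ is fully faithful.
\end{prop}

\begin{proof}
We show that its fiber is trivial. A trivialization of the image of an extension is a factorization section $\sigma$ of that extension over $\cL G$, equivariant for right multiplication by $\cL^+G$. We must show that $\sigma$ is multiplicative.

The function $c(g,h)=\sigma(g)\sigma(h)\sigma(gh)^{-1}$ is a factorization unit on $\cL(G\times G)$. It satisfies $c(1,h)=1$, and $c(g,h)=1$ for $h\in\cL^+G$. By Proposition \ref{prop-smooth}(2), it suffices to show that $c=1$ on $\bar k$-points over a single $x\in X(\bar k)$.

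Units are constant along paths. Scale the $h_j$ in \eqref{eq-word}, and the higher terms of power series. This reduces us to $g=a\lambda(z_x)$ and $h=\mu(z_x)$, with $a\in T(\bar k)$.

The function $a\mapsto c(a,\mu(z_x))$ is a unit on $T$ with value $1$ at $1$, so it is a character $\chi$. Let $x_1$ move near $x$, and consider $c(a\lambda(z_1),\mu(z_x))$ over $\{x_1,x\}$. For $x_1\ne x$, factorization shows that it equals $\chi(a)\,z_1(x)^{\langle\chi,\lambda\rangle}$. It is a unit at $x_1=x$ for every $\lambda$, so $\chi$ is trivial. The function is then identically $1$, and its value at $x_1=x$ is $c(g,h)$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{thm-B}]
Suppose first that $G=G_{\sco}$ and that $L\in\LB(G)$ has $b=0$. The negatives of the simple coroots form a basis of $\Lambda$, and $\nu_+$ is symmetric monoidal. So exactly one trivialization of $\nu_+$ is compatible with the $\gamma_\alpha$. By Proposition \ref{prop-rigid}(2), $L$ is uniquely trivial.

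Now let $G$ and $L$ be arbitrary. By Proposition \ref{prop-rigid}(1), $b$ restricts on $\Lambda_{\sco}$ to the form attached to a Weyl-invariant quadratic form $Q$. By Lemma \ref{lem-compare} and the previous paragraph, the restriction of $L$ to $G_{\sco}$ is uniquely isomorphic to $L_{\kappa_Q}$. Lemma \ref{lem-compare} then gives
\[
\varphi:\nu_+|_{\Lambda_{\sco}}\cong\nu_Q\otimes\omega_X^Q,
\]
independent of the local spin structure used. Put $\Psi(L)=(b,\nu_+,\varphi)$.

A trivialization of $\Psi(L)$ is a trivialization of the torus datum that extends over $G_{\sco}$. It is therefore compatible with the $\gamma_\alpha$, and it extends uniquely to $L$ by Proposition \ref{prop-rigid}(2). So $\Psi$ is fully faithful. So is $\CE(G)\to\LB(G)$, by Proposition \ref{prop-ff}.

Given a spin structure, Lemma \ref{lem-compare} for $T$ and $T_{\sco}$ identifies the composite
\[
\Lev(G)\to\CE(G)\to\LB(G)\to\Theta_+(G)
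\]
with $\Phi$ followed by the shift. This is an equivalence by Theorem \ref{thm-A}. Hence all three functors are equivalences. Spin structures and split maximal tori exist \'etale locally, and each functor uses only the choices listed in the theorem. The general case follows by descent.

Finally, let $T$ be a split torus. An object of $\CE(T)\cong\Theta_+(T)$ is determined locally by its form. Tate's extension has form $\pm1$, since the map from $\det(\cO/z_1z_2)$ to $\det(\cO/z_1)\otimes\det(\cO/z_2)$ vanishes to order one on $\Delta$. So every object of $\CE(T)$ is locally an integral combination of pullbacks of Tate's extension, and its commutator is tame. Apply this to the radical of $G$.
\end{proof}

\begin{rem}\label{rem-example}
In characteristic $p$, \cite[Example 3.3.6]{Zhao} proposes an extension whose commutator is not tame. It identifies $\cL\Gm$ with its Frobenius twist over the Ran space, on the ground that a section of $X$ and its Frobenius pullback have graphs with the same support. This is not so: for $X=\A^1$, the two graphs are $t=x$ and $t=x^p$. The main theorems of \cite{Zhao} do not depend on that example.
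\end{rem}

\begin{thebibliography}{EHKSY}

\bibitem[BD01]{BD01} J.-L. Brylinski and P. Deligne, \emph{Central extensions of reductive groups by $\mathbf K_2$}, Publ. Math. IH\'ES 94 (2001), 5--85.

\bibitem[BD04]{BD04} A. Beilinson and V. Drinfeld, \emph{Chiral algebras}, AMS Colloquium Publications 51, 2004.

\bibitem[BGW]{BGW} O. Braunling, M. Groechenig and J. Wolfson, \emph{A generalized Contou-Carr\`ere symbol and its reciprocity laws in higher dimensions}, arXiv:1410.3451.

\bibitem[BS]{BS} B. Bhatt and P. Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. 209 (2017), 329--423.

\bibitem[Con]{Con} B. Conrad, \emph{Reductive group schemes}, in: Autour des sch\'emas en groupes I, Panoramas et Synth\`eses 42--43, 2014.

\bibitem[EHKSY]{EHKSY} E. Elmanto, M. Hoyois, A. Khan, V. Sosnilo and M. Yakerson, \emph{Modules over algebraic cobordism}, Forum Math. Pi 8 (2020).

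\bibitem[Ga]{Ga} D. Gaitsgory, \emph{Parameterization of factorizable line bundles by K-theory and motivic cohomology}, arXiv:1804.02567.

\bibitem[KV]{KV} M. Kapranov and E. Vasserot, \emph{Formal loops II: a local Riemann--Roch theorem for determinantal gerbes}, arXiv:math/0509646.

\bibitem[SGA3]{SGA3} M. Demazure and A. Grothendieck, \emph{Sch\'emas en groupes}, Lecture Notes in Math. 151--153.

\bibitem[Tao19]{Tao19} J. Tao, \emph{$n$-excisive functors, canonical connections, and line bundles on the Ran space}, arXiv:1906.07976.

\bibitem[Tao20]{Tao20} J. Tao, \emph{$\mathrm{Gr}_{G,\mathrm{Ran}(X)}$ is reduced}, arXiv:2011.01553.

\bibitem[TT]{TT} R. Thomason and T. Trobaugh, \emph{Higher algebraic K-theory of schemes and of derived categories}, in: The Grothendieck Festschrift III, 1990, 247--435.

\bibitem[TZ]{TZ} J. Tao and Y. Zhao, \emph{Extensions by $\mathbf K_2$ and factorization line bundles}, arXiv:1901.08760.

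\bibitem[We]{We} C. Weibel, \emph{The K-book}, Graduate Studies in Math. 145, 2013.

\bibitem[Zhao]{Zhao} Y. Zhao, \emph{Half-integral levels}, arXiv:2312.11058.

\bibitem[Zhu]{Zhu} X. Zhu, \emph{An introduction to affine Grassmannians and the geometric Satake equivalence}, arXiv:1603.05593.

\end{thebibliography}

\end{document}
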